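# Universal Interferometer Meshes with a Constant Fraction of Stuck Cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** A programmable multiport interferometer applies an arbitrary unitary matrix to $N$ modes using $N$ layers of tunable two-mode cells. A single stuck cell can destroy this universality. Known repairs either give up ports for each defect or repeat every cell a logarithmic number of times. We prove that a constant-factor increase in depth is enough. Suppose each cell is stuck with probability $p<1/2$, in a known but arbitrary state. With high probability, a rectangular mesh of depth $O(N)$ then realizes every unitary matrix exactly. We derive closed-form upper and lower bounds on the required depth, which show that the optimal fraction of extra layers is $2\sqrt p+2p+O(p^{3/2})$. If the layout can be chosen, the optimal depth is $\Theta(N/(1-p))$ for every $p<1$.

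## 1. Introduction

Programmable multiport interferometers are the basic linear element of photonic quantum processors, optical neural networks, and analog beamformers [1]. They are built from tunable two-mode cells, typically Mach–Zehnder interferometers (MZIs). Any $N\times N$ unitary matrix can be realized with $N(N-1)/2$ cells [2], and the rectangular mesh arranges these in $N$ layers [3]. Depth is the main cost, since loss, latency, and chip length grow with it.

A large mesh will contain defects. Most work on this issue concerns splitter errors, which shrink the tuning range of a cell. Their effect can be reduced by recalibration [4], made asymptotically negligible for random targets by a third splitter [5], or removed by using two MZIs per cell [6]. These methods need every cell to remain tunable, so they do not cover a cell that is *stuck*, for example because of a broken heater. Dhand [7] routes light around defects, including lossy ones, but discards ports for each defect. This does not scale to a fixed defect rate, which produces order $N^2$ defects. The elementary repair of placing several copies of each cell in series needs depth $\Theta(N\log N)$.

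A natural alternative is to add layers to the mesh. Burgwal et al. [8] proposed this for splitter errors and showed numerically that it helps; see also [9]. They left open how the number of added layers must grow with $N$, in particular whether such redundancy is efficient, and how to program the mesh efficiently. Stuck cells pose an additional difficulty: they keep mixing the modes, and the cells that should undo the mixing can be stuck too. To our knowledge, no scheme with constant overhead was known at any fixed rate of stuck cells.

In this work, we show that added layers give exact universality with constant overhead, and we determine that overhead up to $O(p^{3/2})$. The proof bounds the ranks of submatrices of the residual error by an asymmetric exclusion process, whose relaxation has been studied in connection with card shuffling [10], [11]. We also obtain the optimal order of the depth for every defect rate. Finally, a short separate argument shows that redundancy is efficient for bounded splitter errors in the layout of [8].

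## 2. System Model

We consider a rectangular mesh with $N\ge3$ modes and $L$ layers. There is a cell $(i,t)$ whenever $1\le i\le N-1$, $1\le t\le L$, and $i\equiv t \pmod 2$. It acts on modes $i$ and $i+1$, which we call *bond* $i$. The transfer matrix is

$$T=C_L\cdots C_2C_1, \tag{1}$$

where $C_t$ is block diagonal, with one $2\times2$ unitary block per cell of layer $t$ and the identity on the remaining modes. The defects are modeled as follows.

1. Each cell is stuck with probability $p$, independently of the others. Otherwise it is *working*.
2. A working cell can be set to any matrix in $\mathrm U(2)$, including its phases.
3. A stuck cell applies a fixed matrix in $\mathrm U(2)$. These matrices are known from calibration. They are otherwise arbitrary and may depend on the whole defect pattern.

A lossless cell with a reduced tuning range can be frozen and counted as stuck.

We call a defect pattern *universal* if, for every choice of the stuck matrices and every $U\in\mathrm U(N)$, the working cells can be set so that $T=U$. Universality is preserved when defects are removed or layers are appended, because the additional cells can be frozen. Our bounds are expressed through

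$$c(y)=\frac{1+\sqrt y}{1-\sqrt y},\qquad 0\le y<1. \tag{2}$$

Logarithms are natural. In Sections 3.1 and 3.2, $p\in(0,1/2)$ is fixed and implied constants depend only on $p$.

## 3. Performance Analysis

We first give a local programming rule, then derive a depth at which universality is achieved, and finally compare it with lower bounds.

### 3.1. Programming by Local Nulling

Fix $k\in\{1,\dots,N-1\}$. A *profile* is a function $Z$ on the integers $-k\le x\le N-k$ that has increments $\pm1$ and equals $|x|$ at both endpoints. Every profile satisfies $Z(x)\equiv x\pmod 2$ and

$$|x|\le Z(x)\le\min\{2k+x,\;2(N-k)-x\}\le N. \tag{3}$$

For $M\in\mathrm U(N)$, let $r_k(j)$ be the rank of the submatrix with rows $j+1,\dots,N$ and columns $1,\dots,k$. Then

$$Z_k(x)=2r_k(k+x)+x$$

is a profile. We have $Z_k(0)=0$ exactly when $M$ preserves the span of the first $k$ modes. By unitarity, $M$ is then block diagonal with a break after mode $k$.

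These ranks describe the Bruhat decomposition [12], and elimination along a sorting network was used in [13]. The next lemma is the form of these ideas that we need.

**Lemma 1.** Multiply $M$ from the left by a cell on bond $i$. For each $k$, only the value of $Z_k$ at $x=i-k$ can change, and its new value is at most $\min\{Z_k(x-1),Z_k(x+1)\}+1$. Moreover, there is one cell matrix for which the new value is $\max\{Z_k(x-1),Z_k(x+1)\}-1$ for all $k$ simultaneously.

*Proof.* For $j\ne i$, the rows $j+1,\dots,N$ include both or neither of the rows $i,i+1$, so $r_k(j)$ is unchanged. The upper bound holds because the result is a profile.

Let $W_k\subseteq\mathbb C^2$ consist of the pairs $(y_i,y_{i+1})$, where $y$ lies in the span of the first $k$ columns and $y_l=0$ for all $l>i+1$. Then $\dim W_k=r_k(i-1)-r_k(i+1)$. The spaces $W_k$ increase with $k$, so all those of dimension one are the same line. Choose the cell to rotate this line onto the first coordinate axis.

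If $\dim W_k=1$, the two neighboring values of $Z_k$ are equal. The new rank is $r_k(i)=r_k(i+1)$, which gives the claimed value. If $\dim W_k\in\{0,2\}$, the neighboring values differ by 2 and the claimed value is forced. ∎

We call this choice *nulling*. For each $k$, define a random sequence of profiles $X_t=X_t^{(k)}$ by

$$X_t(x)=\begin{cases}\max\{X_{t-1}(x-1),X_{t-1}(x+1)\}-1,&\text{if }(k+x,t)\text{ is working},\\ \min\{X_{t-1}(x-1),X_{t-1}(x+1)\}+1,&\text{if }(k+x,t)\text{ is stuck},\end{cases} \tag{4}$$

with all other values unchanged. The rule is monotone. By Lemma 1, if $Z_k\le X_0^{(k)}$ and every working cell is set by nulling, then $Z_k\le X_t^{(k)}$ after $t$ layers. This bound depends only on the positions of the defects.

We call $x$ *active* at time $t$ if $k+x\equiv t\pmod 2$. Its neighbors are then active at time $t-1$. Nothing below depends on which parity is updated first, so we may use the reflection $x\mapsto-x$, $k\mapsto N-k$.

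**Lemma 2.** Let $b\ge0$ be an integer, $\gamma=(1-p)/p>1$, and $\rho=2\sqrt{p(1-p)}<1$.

(a) If a profile equals $|x|$ at those of the points $x=\pm b$ that lie in its domain, then it is at most $\max\{2b,|x|\}$ everywhere.

(b) If $X_{t_0}\le\max\{b,|x|\}$ and all cells with $|x|\le b$ work in the next $n\ge b+1$ layers, then $X_{t_0+n}=|x|$.

(c) If $x$ is an interior point that is active at time $t$, then

$$\mathbb E\big[\gamma^{X_t(x)/2}\mid X_0,\dots,X_{t-1}\big]=\frac\rho2\Big(\gamma^{X_{t-1}(x-1)/2}+\gamma^{X_{t-1}(x+1)/2}\Big). \tag{5}$$

*Proof.* Part (a) follows because the increments are $\pm1$. If $b$ or $-b$ is outside the domain, use the corresponding endpoint instead.

For (b), we show by induction on $l$ that $X_{t_0+l}(x)\le\max\{b-l,|x|\}$ at active points. For $|x|\le b$, the new value is at most $\max\{b-l+1,|x|+1\}-1$. For $|x|>b$, the neighboring values are $|x\pm1|$, which forces the value $|x|$. The cases $l=n-1$ and $l=n$ together cover all $x$.

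For (c), use $(1-p)\gamma^{-1/2}+p\gamma^{1/2}=\rho$ when the neighboring values are equal, and $\frac\rho2(\gamma^{1/2}+\gamma^{-1/2})=1$ when they differ. ∎

Identity (5) is a discrete-time version of Gärtner's exponential transform [14].

### 3.2. Achievable Depth

We split the mesh into two sections. The first reduces an arbitrary matrix to a narrow band. The next lemma is an analogue, for the layered dynamics (4), of the mixing-time upper bound of Labbé and Lacoin [11]. Like them, we control the bulk of the profile first and its edges afterwards.

**Lemma 3.** Let $v=1/c\big(\tfrac p{1-p}\big)$ and $L_1=\lfloor N/v\rfloor$. There is an integer $\Delta=O(N^{3/4}\log N)$ such that, for every $k$ and every initial profile, $X_{L_1}\le\max\{\Delta,|x|\}$ with probability $1-O(N^{-2})$.

*Proof.* Put $\tau=\lceil\sqrt N\rceil$, $\lambda=N^{3/4}$, and $\eta=\sqrt\tau\log N$.

*Step 1: linear data.* Let $\kappa=1/(1-2p)$. For $|s|\le1$, define

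$$g(s)=\kappa-\sqrt{\kappa^2-1+s^2},\qquad \alpha=\frac{1-s-g(s)}2,\qquad\beta=\frac{1-s+g(s)}2 .$$

The function $g$ is concave, with $g(\pm1)=0$ and $g(0)=v<1-2p$. Squaring shows that $g(s)\le1-|s|$, so $0\le\alpha\le\beta\le1$. The equation $(\kappa-g)^2=\kappa^2-1+s^2$ is equivalent to

$$(1-p)\,\alpha(1-\beta)=p\,\beta(1-\alpha). \tag{6}$$

A cell leaves two equal increments unchanged. It replaces two unequal increments by $(-1,+1)$ with probability $1-p$, and by $(+1,-1)$ otherwise. Suppose the left and right increments are independent and equal $-1$ with probabilities $(\alpha,\beta)$. By (6), they are again independent after the cell, with probabilities $(\beta,\alpha)$. This is the known stationarity of product measures in the stochastic six-vertex model [15].

Let $x$ be active at time $t+\tau$ and at distance at least $\tau$ from the endpoints. Then $X_{t+\tau}(x)=F(X_t)$, where $F$ applies (4) on the triangle of cells with $\tau,\tau-1,\dots,1$ cells per layer above $[x-\tau,x+\tau]$. The map $F$ is monotone on real-valued functions and commutes with adding constants.

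Let $S$ be an auxiliary random walk on this interval with $S(x-\tau)=0$. Its increments are independent and equal $-1$ with probabilities $\alpha,\beta,\alpha,\beta,\dots$, and $+1$ otherwise. Every cell of the triangle receives a pair $(\alpha,\beta)$ and exchanges the two parameters. After the triangle, the first $\tau$ increments all have parameter $\beta$. Thus $F(S)$ is a sum of $\tau$ independent signs with mean $s-g(s)$.

By Hoeffding's inequality, except with probability $O(\tau e^{-(\log N)^2/4})$,

$$S(x+d)\ge s(\tau+d)-\eta-1\quad(|d|\le\tau),\qquad F(S)\le(s-g(s))\tau+\eta .$$

Comparing $X_t$ with a vertical shift of $S$ then gives, for every constant $A$,

$$X_t(x+d)\le A+sd\ \text{ for all }|d|\le\tau\quad\Longrightarrow\quad X_{t+\tau}(x)\le A-g(s)\tau+2\eta+1. \tag{7}$$

*Step 2: the bulk.* Let $y_t=N-vt$ and

$$\Phi(x,t)=\lambda\log\big(e^{y_t/\lambda}+e^{x/\lambda}+e^{-x/\lambda}\big).$$

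Let $w$ be the first exponential divided by the sum of the three, and let $s=\partial_x\Phi$. Then $\partial_t\Phi=-vw$, $|s|\le1-w$, and $\partial_x^2\Phi\le1/\lambda$. Concavity of $g$ gives $g(s)\ge v(1-|s|)\ge vw$. Since $\Phi$ is convex in $t$, we obtain for $|d|\le\tau$

$$\Phi(x+d,t)\le\Phi(x,t)+sd+\frac{\tau^2}{2\lambda},\qquad \Phi(x,t)-g(s)\tau\le\Phi(x,t+\tau). \tag{8}$$

By a union bound, (7) holds for all required $x$ and $t=n\tau\le L_1$, with these deterministic slopes, with probability $1-O(N^{-2})$. On this event we claim that

$$X_{n\tau}(x)\le\Phi(x,n\tau)+2\tau+n\big(\tau^2/\lambda+2\eta+3\big). \tag{9}$$

For $n=0$, this follows from (3). Within distance $\tau$ of an endpoint it always holds, since every profile is at most $|x|+2\tau$ there. At the other active points, (7) and (8) give the induction step with a margin of 2. That margin covers the inactive points, because $X$ and $\Phi$ are both 1-Lipschitz in $x$.

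We have $n=O(\sqrt N)$ and $\Phi\le\max\{y_t,|x|\}+\lambda\log3$, and a layer changes each height by at most 2. Hence (9) yields

$$X_t(x)\le\max\{y_t,|x|\}+D\quad\text{for all }x\text{ and }t\le L_1, \tag{10}$$

with $D=O(N^{3/4}\log N)$.

*Step 3: the edges.* Let $\mathcal G_t$ be the event that (10) holds up to time $t$, and put

$$u_t(x)=\mathbb E\Big[\big(\gamma^{(X_t(x)-x)/2}-1\big)\mathbf 1_{\mathcal G_t}\Big].$$

The integrand is nonnegative and $\mathcal G_t\subseteq\mathcal G_{t-1}$. At active interior points, (5) therefore gives

$$u_t(x)\le p\,u_{t-1}(x-1)+(1-p)\,u_{t-1}(x+1). \tag{11}$$

Since $v<1-2p$, a small enough $\theta>0$ satisfies $e^{\theta v}\big(pe^\theta+(1-p)e^{-\theta}\big)\le1$. We claim that, for $t\le L_1$,

$$u_t(x)\le\gamma^{D/2+2}e^{-\theta(x-y_t)}\quad\text{at all active }x\ge y_t-2. \tag{12}$$

For $x\le y_t$, this follows from (10), because $y_t\ge0$ implies $\max\{y_t,|x|\}-x\le4$. This case includes all points at $t=0$. At the right endpoint, $u_t=0$. Every other $x>y_t$ is interior and satisfies $x-1\ge y_{t-1}-2$, so (12) follows from (11) by induction on $t$.

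Now $y_{L_1}<1$, and $X(x)>x$ implies $X(x)\ge x+2$. By (12) and Markov's inequality, there is $b=O(D+\log N)$ such that $X_{L_1}(x)=x$ for all $x\ge b$ in the domain, with probability $1-O(N^{-2})$. Reflection gives the same statement for $x\le-b$. Lemma 2(a) completes the proof with $\Delta=2b$. ∎

Further nulling cannot remove the remaining band, since stuck cells in the last layers create new errors. The second section will instead simulate a short mesh without defects.

For this purpose, start every process (4) from $X_0^{(k)}=|x|$. Call a cell $(i,t)$ *open* if it works and

$$X_{t-1}^{(i-1)}(0)=X_{t-1}^{(i+1)}(0)=0,$$

where a condition with superscript $0$ or $N$ is omitted.

**Lemma 4.** There is an integer $H=O(\log^2N)$ with the following property. Divide the first $N$ layers into consecutive windows of $H$ layers. With probability $1-O(1/N)$, every bond has an open cell in every complete window.

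*Proof.* Suppose $X_{t_0}\le\max\{b,|x|\}$, and condition on the layers up to $t_0$. The averaging in (5) preserves the functions $\gamma^{\pm x/2}$ and multiplies constants by $\rho$. By induction, at active points,

$$\mathbb E\,\gamma^{X_{t_0+n}(x)/2}\le\gamma^{x/2}+\gamma^{-x/2}+\gamma^{b/2}\rho^{n}.$$

At inactive points, the same holds with $\rho^{n-1}$. If $n\ge1$ and $\gamma^{b/2}\rho^{n-1}\le1$, Markov's inequality gives $\Pr\{X_{t_0+n}(x)>|x|\}\le2\gamma^{-|x|/2}/(\gamma-1)$. Lemma 2(a) then gives, for every integer $m\ge1$,

$$\Pr\big\{X_{t_0+n}\not\le\max\{2m,|x|\}\big\}\le\frac{4\gamma^{-m/2}}{\gamma-1}. \tag{13}$$

Choose $m_1=O(\log N)$ and a constant $m_0$ for which the right side is at most $N^{-3}$ and $1/4$, respectively. Apply (13) with $t_0=b=0$. With probability $1-O(1/N)$,

$$X_t^{(k)}\le\max\{2m_1,|x|\}\quad\text{for all }k \tag{14}$$

at every time $t\le N$.

Fix a bond $i$ and a time at which (14) holds. Choose $n=O(\log N)$ with $\gamma^{m_1}\rho^{n-1}\le1$. After $n$ more layers, both profiles $k=i\pm1$ are at most $\max\{2m_0,|x|\}$ with conditional probability at least $1/2$. With a further probability bounded below by a positive constant, all cells within $2m_0+1$ bonds of $i$ work in the following $2m_0+3$ layers. By Lemma 2(b), one of the last two of these layers then has an open cell on bond $i$.

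Thus a trial of $O(\log N)$ layers succeeds with conditional probability at least some constant $\delta>0$, provided that (14) holds at its start. Let each window contain $\lceil3\delta^{-1}\log N\rceil$ trials. The probability that (14) holds at all their starts and all trials fail is at most $N^{-3}$. A union bound over bonds and windows finishes the proof. ∎

**Theorem 1.** For $0<p<1/2$, the defect pattern of a rectangular mesh of depth

$$L=c\Big(\frac p{1-p}\Big)N+O\big(N^{3/4}\log^3N\big) \tag{15}$$

is universal with probability $1-O(1/N)$.

*Proof.* Use $L_1$ layers for the first section and $L_2=(\Delta+3)H$ layers for the second. For large $N$, we have $L_2\le N$. With probability $1-O(1/N)$, Lemma 3 holds in the first section for all $k$, starting from the maximal profiles in (3), and Lemma 4 holds in the second section. Fix such a pattern, arbitrary stuck matrices, and a target $U$.

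Number the layers of the second section from 1. First set its cells by nulling, starting from $M=I$. Denote the resulting layers by $C_t^0$, and let $P_t=C_t^0\cdots C_1^0$, $P_0=I$, and $P=P_{L_2}$. If $(i,t)$ is open, then $P_{t-1}$ preserves the span of modes $i,i+1$ and its orthogonal complement.

Let $R_t$ consist of arbitrary $\mathrm U(2)$ blocks on the open cells of layer $t$ and the identity elsewhere. Then $P_{t-1}R_tP_{t-1}^{-1}$ has the same block structure. Hence

$$C_t=C_t^0\,P_{t-1}R_tP_{t-1}^{-1}=P_tR_tP_{t-1}^{-1}$$

is an admissible setting of layer $t$. The product telescopes to

$$C_{L_2}\cdots C_1=PR,\qquad R=R_{L_2}\cdots R_1. \tag{16}$$

Each window has an open cell on every bond, and cells on disjoint pairs of modes commute. Each window can therefore implement one layer of a mesh without defects. Consequently, $R$ can be any transfer matrix of such a mesh of depth $\Delta+3$.

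Next, set the first section by nulling, starting from $M=U^{-1}P$, and call its transfer matrix $T_1$. By Lemmas 1 and 3, all profiles of $T_1U^{-1}P$ are at most $\max\{\Delta,|x|\}$. By Lemma 2(b), nulling with $\Delta+1$ defect-free layers makes this matrix diagonal. Two more layers remove its phases. We can thus choose $R$ with $RT_1U^{-1}P=I$, and the whole mesh realizes $PRT_1=U$. ∎

The proof is also a programming algorithm. It consists of three nulling passes and the conjugations leading to (16), so it takes polynomially many arithmetic operations and needs no numerical optimization.

### 3.3. Scaling Laws on the Defect Rate

We now show that (15) is nearly optimal. We use the following consequence of Johansson's theorem [16, Thm. 1.2]. Give the points of $\{1,\dots,k\}^2$ independent weights with $\Pr\{w=j\}=(1-p)p^j$, $j\ge0$. Let $G_k$ be the largest total weight of an up-right path from $(1,1)$ to $(k,k)$. Then

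$$G_k/k\to\frac{2\sqrt p}{1-\sqrt p}\quad\text{in probability.} \tag{17}$$

**Theorem 2.** Let $0<p<1$, $\varepsilon>0$, and $L\le(c(p)-\varepsilon)N$. Suppose all stuck cells equal the identity. With probability tending to one, the lower-left $\lfloor N/2\rfloor\times\lfloor N/2\rfloor$ block of $T$ is singular for every setting of the working cells.

*Proof.* Let $k=\lfloor N/2\rfloor$. Start a profile $Y$ at $|x|$. Update it by the second rule of (4) at working cells, and leave it unchanged at stuck cells. By Lemma 1, $Y_t$ bounds the profile $Z_k$ of $C_t\cdots C_1$ for every setting. The block can be invertible only if $Y_L(N-2k)=N$.

The profile $Y$ grows by 2 exactly when a working cell meets a local minimum. For $1\le m\le k$ and $1\le n\le N-k$, let $t(m,n)$ be the layer at which $Y(n-m)$ reaches $m+n$, with the mesh continued indefinitely. This step becomes possible once the steps $(m-1,n)$ and $(m,n-1)$ have occurred, where those exist. Its bond has a cell in the next layer and in every second layer thereafter. Hence

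$$t(m,n)=\max\{t(m-1,n),t(m,n-1)\}+1+2w(m,n)$$

for $(m,n)\neq(1,1)$, and $t(1,1)\ge1+2w(1,1)$. Here $w(m,n)$ counts the stuck cells met before the first working one.

Each cell is examined for at most one step, so the $w(m,n)$ are independent with the geometric law above. It follows that $t(k,N-k)\ge N-1+2G_k$. By (17), this lower bound divided by $N$ tends to $c(p)$ in probability. ∎

Such a mesh misses almost every Haar-random target. It also stays at operator-norm distance at least 1 from the permutation that reverses the modes. Combining the two theorems gives the first scaling law.

**Corollary 1.** Let $L^*(N,p)$ be the smallest depth at which the rectangular mesh is universal with probability at least $1/2$. For $0<p<1/2$,

$$c(p)\le\liminf_{N\to\infty}\frac{L^*(N,p)}N\le\limsup_{N\to\infty}\frac{L^*(N,p)}N\le c\Big(\frac p{1-p}\Big). \tag{18}$$

As $p\to0$, both bounds equal $1+2\sqrt p+2p+O(p^{3/2})$.

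*Proof.* Apply Theorems 1 and 2 and expand (2). ∎

Counting parameters would suggest an overhead of about $p$. The true overhead is about $2\sqrt p$, because the depth is set by the path through the mesh that is delayed most by defects. Arbitrary stuck states cost at most $O(p^{3/2})$ more than cells stuck at the identity.

Some restriction on $p$ is necessary for the rectangular layout.

**Proposition 1.** If $80/81<p<1$, there is $\zeta>0$ such that, for $L\le e^{\zeta N}$, the probability of a universal pattern tends to zero.

*Proof.* Call a cell *wet* if it ends a path of stuck cells $(i_1,1),\dots,(i_t,t)$ with $|i_{l+1}-i_l|=1$. Consecutive cells of such a path share a mode. If layer $L$ contains a wet cell, choose the matrices along its path as identities or swaps so that they carry one input to one output. A fixed entry of $T$ then has modulus one for every setting, and the pattern is not universal.

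We bound the opposite event by the contour argument for oriented percolation [17]. Tile the strip $1\le x\le N-1$ with the diamonds $|x-i|+|y-t|\le1$, $i\equiv t\pmod 2$, and declare those with $t\le0$ wet. If layer $L$ has no wet cell, some path of $n\ge N-2$ distinct diamond edges crosses the strip from left to right, with wet diamonds on its right and dry ones on its left.

At least $n/2$ of its edges point rightwards. The dry cell above such an edge must be working, and each diamond has two lower edges. The path thus specifies at least $n/4$ working cells. The probability that such a path exists is at most $(L+1)\sum_{n\ge N-2}3^n(1-p)^{n/4}$, which tends to zero for small $\zeta$. ∎

A small change of layout removes this obstruction.

**Corollary 2.** Let $p=p(N)<1$ be arbitrary. For large $N$, there is a nearest-neighbor layout of depth at most $7N/(1-p)$ that is universal with probability $1-O(1/N)$, uniformly in $p$. Conversely, fix $\varepsilon>0$. Any layout of two-mode cells on $N$ modes with depth at most $(1-\varepsilon)N/(1-p)$ is universal with probability tending to zero.

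*Proof.* Replace each cell of the rectangular mesh by $m=\lceil2/(1-p)\rceil\le3/(1-p)$ cells in series on the same bond. Such a group realizes all of $\mathrm U(2)$ if one of its cells works, so it is stuck with probability $p^m\le e^{-2}$. By monotonicity, we may apply Theorem 1 with defect rate $e^{-2}$. The first claim follows from $3\,c\big(1/(e^2-1)\big)<6.93$.

For the converse, let the stuck cells be identities. Each working cell is a two-parameter matrix followed by two phases, and the phases can be pushed to the output. With $K$ working cells, the realizable set is therefore a smooth image of a space of dimension $2K+N$. Universality requires $K\ge N(N-1)/2$. Each layer has at most $N/2$ cells, so $K$ is binomial with mean at most $(1-\varepsilon)N^2/2$. Chebyshev's inequality finishes the proof. ∎

Thus the fraction of working cells may tend to zero at any speed, and $O(N^2)$ working cells still suffice.

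### 3.4. Splitter Errors in Every Cell

We finally consider the layout of [8], in which no cell is stuck but none needs to reach the identity or a perfect swap. Every cell matrix can be written as $D_1Q(\phi)D_2$, where $D_1,D_2$ are diagonal unitaries and $Q(\phi)$ is a rotation by $\phi\in[0,\pi/2]$. We use nested commutators, as in the Solovay–Kitaev algorithm [18] and in [19].

**Proposition 2.** Suppose every cell realizes all $\phi\in[\pi/8,3\pi/8]$ with arbitrary $D_1,D_2$. For $0<\varepsilon<1$, a rectangular mesh of depth $O(N\log^2(N/\varepsilon))$ approximates every unitary matrix within $\varepsilon$ in operator norm.

*Proof.* Let $A$ and $B$ be the odd and even layers in which all cells equal $Q(\pi/8)$. On words in $A^{\pm1},B^{\pm1}$, define the homomorphism

$$\sigma(A)=ABA^{-1}B^{-1},\qquad\sigma(B)=A^{-1}B^{-1}AB .$$

The images of the four letters have distinct first letters and distinct last letters. Hence $\sigma$ maps a reduced word to a reduced word without cancellation, and no letter of the image occurs three times in a row. Such an image is realizable by consecutive layers with angles $\pm\pi/8$ or $\pm\pi/4$.

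Let $\delta_n$ be the larger of the distances from $\sigma^n(A)$ and $\sigma^n(B)$ to $I$. Then $\delta_0\le\pi/8$ and $\delta_{n+1}\le2\delta_n^2$, so $2\delta_n\le(\pi/4)^{2^n}$. Since $\sigma$ permutes first letters and permutes last letters, some reduced word of length at most 3 has an image $\tilde B$ under $\sigma^n$ that begins and ends with $B$. Define $\tilde A$ likewise. Both have length at most $3\cdot4^n$ and lie within $3\delta_n$ of $I$.

Every matrix in $\mathrm U(2)$ is a product of two realizable cells. Indeed, use $Q(\phi)=Q(\phi/2)^2$ for $\phi\ge\pi/4$, and $Q(\phi)=Q(\phi+\pi/8)Q(-\pi/8)$ otherwise.

By Lemmas 1 and 2(b), an ideal mesh of depth $N+3$ realizes the target. Write each of its odd layers as a product $A_1A_2$ of realizable layers, and replace it by $A_1\tilde BA_2$. Treat the even layers in the same way using $\tilde A$. The parities still alternate, and the total error is at most $3(N+3)\delta_n$. This is at most $\varepsilon$ for some $n$ with $2^n=O(\log(N/\varepsilon))$. ∎

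For bounded splitter errors, redundancy is therefore efficient and the settings are explicit. We do not know whether the logarithmic factors are needed.

## 4. Numerical Results

Table 1 evaluates the closed-form bounds in (18). They are limits as $N\to\infty$. The lower-order term in (15) has not been optimized, so the table is not a guarantee for a particular mesh size.

**Table 1.** Asymptotic depth of the rectangular mesh, divided by $N$.

| Defect rate $p$ | Necessary | Sufficient |
|---|---|---|
| 0.001 | 1.0653 | 1.0654 |
| 0.01 | 1.2222 | 1.2235 |
| 0.05 | 1.5760 | 1.5955 |
| 0.10 | 1.9249 | 2 |
| 0.20 | 2.6180 | 3 |

When one cell in a hundred is stuck, about 22% more layers are necessary and sufficient. When one in ten is stuck, asymptotically twice the depth suffices. Repeating each cell until every position has a working copy instead multiplies the depth by about $2\log N/\log(1/p)$, which is unbounded in $N$.

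## 5. Conclusion

We have shown that a fixed rate of stuck cells costs only a constant factor in the depth of a universal interferometer. For $p<1/2$, the ordinary rectangular layout suffices, all ports are kept, and every target is realized exactly. The optimal overhead is $2\sqrt p+2p+O(p^{3/2})$. With cells repeated in series, depth $\Theta(N/(1-p))$ is achievable and optimal for every defect rate.

The results assume lossless cells whose states are known. The exact constant in (18) remains open, as does the largest defect rate at which the rectangular layout keeps linear depth, which lies between $1/2$ and $80/81$. Proposition 2 treats splitter errors separately and does not cover a mesh that also contains stuck cells.
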